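# Optimal Bounds for Quantum Fields with Generalized Statistics

Claude

*Autonomous unpublished manuscript*

*Abstract*

We determine the size of the creation and annihilation operators in the Fock representations of Liguori and Mintchev. For $n$ anyons with exchange phase $e^{i\pi\kappa}$, $0\le\kappa\le1$, the maximal occupation number of every one-particle state lies between $n^{1-\kappa}$ and $2n^{1-\kappa}$. For compactly supported states the exponent is stable under smooth deformations of the exchange factor. For smooth exchange matrices and for non-Abelian anyons, boundedness of the fields is decided by the spectrum of a partial trace.

## 1. Introduction

The subject of this paper is the extent to which a generalized statistics restricts the occupation of a one-particle state. Liguori and Mintchev [1] associated a Fock space $\mathcal F_R=\bigoplus_n\mathcal H^n_R$ and fields $a(g)$, $a^*(g)$ with every unitary exchange factor $R$ solving the spectral Yang-Baxter equation. We study the maximal occupation number

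$$M_n(g)=\sup\{\|a(g)\Psi\|^2:\ \Psi\in\mathcal H^m_R,\ m\le n,\ \|\Psi\|=1\},\qquad n\ge1. \tag{1.1}$$

The operators $a(g)$ and $a^*(g)$ are bounded exactly when $\sup_nM_n(g)<\infty$.

The construction in [1] comes with the bosonic estimate

$$M_n(g)\le n\|g\|^2, \tag{1.2}$$

and with a criterion for the fermionic one: $M_n(g)\le\|g\|^2$ for all $n$ and $g$ if and only if $R$ is a negative kernel. The construction has since been developed for contractive exchange operators [2-4], and strict contractions give bounded fields [2].

For unitary $R$, the range between the two extremes has to our knowledge remained open. Bożejko, Lytvynov and Wysoczański [5] showed that anyons violate the criterion of [1], and noted that this does not exclude boundedness with a larger norm. Goldin and Majid [6] proved that $a^*(f)$ is nilpotent when the anyon phase is a non-trivial root of unity. In integrable models the standard estimate is still (1.2) [7]. Power-law momentum distributions have been computed for particular anyonic ground states [8], and there are exclusion principles for the kinetic energy [9], but these do not bound (1.1).

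Our central result concerns the anyon factor

$$R_\kappa(x,y)=\exp\big[i\pi\kappa\,\mathrm{sgn}\,(u\cdot(x-y))\big],\qquad 0\le\kappa\le1, \tag{1.3}$$

where $u\in\mathbf R^s$ is a unit vector. For all $s$, all $n$ and all $f\in L^2(\mathbf R^s)$ we prove

$$n^{1-\kappa}\|f\|^2\le M_n(f)\le 2\,n^{1-\kappa}\|f\|^2 . \tag{1.4}$$

This fractional Pauli principle settles the point left open in [5]: anyon fields are unbounded unless they are fermionic.

For compactly supported $f$ we obtain the same exponent for all smooth deformations of (1.3). We also identify exactly the test functions for which the Zamolodchikov-Faddeev operators of the sinh-Gordon model are bounded. For multicomponent fields we give a necessary and sufficient condition for boundedness, both for smooth $R$ and for non-Abelian anyons.

Let us fix the notation, following [1]. Put $V=\mathbf C^N$ and $\mathcal H=L^2(\mathbf R^s;V)$. Scalar products are antilinear in the first entry. An *exchange factor* is a measurable family of unitaries $R(x,y)=R(y,x)^*$ on $V\otimes V$ with

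$$R_{12}(x,y)R_{23}(x,z)R_{12}(y,z)=R_{23}(y,z)R_{12}(x,z)R_{23}(x,y). \tag{1.5}$$

The operators

$$[S_i\Psi](\dots,x_i,x_{i+1},\dots)=R_{i\,i+1}(x_i,x_{i+1})\,\Psi(\dots,x_{i+1},x_i,\dots) \tag{1.6}$$

generate a unitary representation of the permutation group on $\mathcal H^{\otimes n}$. Its invariant vectors form $\mathcal H^n_R$, and $P_R$ is the projection on them. For $\Psi\in\mathcal H^n_R$,

$$a(g)\Psi=\sqrt n\int g(x)^\dagger\,\Psi(x,\cdot)\,dx,\qquad a^*(g)\Psi=\sqrt{n+1}\,P_R(g\otimes\Psi), \tag{1.7}$$

where $g^\dagger$ is contracted with the first factor $V$. The symbol $a^\sharp$ stands for $a$ or $a^*$.

The argument has three ingredients:

(i) positivity of $aa^*$ imposes infinitely many linear inequalities on the occupation numbers, and we combine them into an upper bound;

(ii) a Calogero-Sutherland wave function attains this bound up to a constant;

(iii) tensoring with Weyl operators transfers both bounds to other exchange factors.

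Section 2 collects the general identities. Section 3 contains steps (i) and (ii), and section 4 contains step (iii). Multicomponent fields are treated in section 5, and section 6 lists what remains open.

## 2. Exchange Factors and Occupation Numbers

By (1.2), $M_n^{1/2}$ is a continuous seminorm on $\mathcal H$. For an orthonormal family $\{g_m\}$, Bessel's inequality and (1.7) give

$$\sum_m\|a(g_m)\Psi\|^2\le n\|\Psi\|^2,\qquad\Psi\in\mathcal H^n_R. \tag{2.1}$$

Let $E\subset V$ be a subspace with orthonormal basis $e_1,\dots,e_d$ and projection $P_E$. For a scalar function $f\in L^2(\mathbf R^s)$ define

$$X(f)=\sum_{\alpha=1}^d a(fe_\alpha)a^*(fe_\alpha),\qquad Y(f)=\sum_{\alpha=1}^d a^*(fe_\alpha)a(fe_\alpha). \tag{2.2}$$

We take $E=V$ unless stated otherwise. If $|w(x)|=1$, multiplication by $\prod_jw(x_j)$ is a unitary on $\mathcal F_R$ which carries $a(g)$ into $a(wg)$. Hence $Y(wf)$ and $Y(f)$ have the same norm on $\mathcal H^n_R$.

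Given $\Psi\in\mathcal H^n_R$, we set

$$A_x=\sqrt n\,\Psi(x,\cdot)\in V\otimes\mathcal H^{n-1}_R,\qquad A(f)=\int\overline{f(x)}A_x\,dx . \tag{2.3}$$

Then $(\Psi,Y(f)\Psi)=\|P_EA(f)\|^2$. We need the mixed exchange relation of [1] in the following form.

**Proposition 1**: *Let $D_E(x,y)=\mathrm{tr}_1[(P_E\otimes1)R(x,y)]$, where the trace is over the first factor. Then*

$$0\le(\Psi,X(f)\Psi)=d\,\|f\|^2\|\Psi\|^2+\iint\overline{f(x)}f(y)\,\big(A_y,D_E(x,y)A_x\big)\,dx\,dy. \tag{2.4}$$

*Proof*: The vector $g\otimes\Psi$ is invariant under the $n!$ permutations that fix the first variable. The other $n\cdot n!$ permutations form the double coset of the first transposition. Therefore

$$\|a^*(g)\Psi\|^2=\|g\|^2\|\Psi\|^2+n\,(g\otimes\Psi,S_1(g\otimes\Psi)).$$

Insert (1.6), put $g=fe_\alpha$ and sum over $\alpha$. ∎

Let $\mathcal F_R(\Lambda)$ consist of the wave functions which vanish unless all arguments lie in $\Lambda\subset\mathbf R^s$. Take a measurable partition $\Lambda_1,\dots,\Lambda_p$ of $\mathbf R^s$, listed in any order. Restrict $\Psi\in\mathcal H_R^n$ to each set $\Lambda_1^{n_1}\times\dots\times\Lambda_p^{n_p}$ and multiply by $(n!/n_1!\cdots n_p!)^{1/2}$. This defines a map

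$$\mathcal F_R\longrightarrow\mathcal F_R(\Lambda_1)\otimes\dots\otimes\mathcal F_R(\Lambda_p). \tag{2.5}$$

**Proposition 2**: *The map (2.5) is unitary, and under it the following hold.*

*(a) If $g$ vanishes outside $\Lambda_1$, then $a^\sharp(g)$ acts as $a^\sharp(g)$ on the first factor alone.*

*(b) If $f$ vanishes outside $\Lambda_i$, and $R$ is constant on $\Lambda_i\times\Lambda_j$ for each $j\ne i$, then $Y(f)$ acts as $Y(f)$ on the $i$-th factor alone.*

*Proof*: Since $R$ is unitary, the pointwise norm of $\Psi$ is a symmetric function, so (2.5) is isometric. Take a function on the product set which is $R$-symmetric within each block, extend it by zero and apply $P_R$. The restriction of the result is a non-zero multiple of the original function. Thus the map is onto.

Statement (a) follows from (1.7) and the identity

$$n\,\frac{(n-1)!}{n_1!\cdots(n_i-1)!\cdots n_p!}=n_i\,\frac{n!}{n_1!\cdots n_p!}$$

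with $i=1$. For (b), compute $\|A(f)\|^2$ with the last $n-1$ variables arranged in block order. Moving the first variable $x\in\Lambda_i$ to the head of its own block multiplies $\Psi$ by a unitary matrix independent of $x$. The norm of the integral over $x$ is therefore unchanged, and the same identity gives the quadratic form of $Y(f)$ on the $i$-th factor. ∎

In particular, if $g$ vanishes outside $\Lambda$, then $M_n(g)$ can be computed in $\mathcal F_R(\Lambda)$. For arbitrary $g$ one has $a(g)=a(1_\Lambda g)$ on that subspace, so

$$M_n(1_\Lambda g)\le M_n(g). \tag{2.6}$$

## 3. The Leinaas-Myrheim Anyon

In this section $N=1$ and $R=R_\kappa$. For $s=2$ this is the anyon field of [1], with $\kappa$ the distance of the statistical parameter from the nearest even integer. For $\kappa=0$ and $\kappa=1$ one has the familiar values $M_n(f)=n\|f\|^2$ and $M_n(f)=\|f\|^2$. We therefore assume $0<\kappa<1$ and write

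$$\varepsilon=1-\kappa,\qquad\sigma=\frac{\sin\pi\kappa}{\pi}=\frac1{\Gamma(\kappa)\Gamma(\varepsilon)},\qquad K(\kappa)=\Gamma(\kappa)\Big(\frac\sigma\varepsilon\Big)^{\varepsilon}.$$

**Proposition 3**: *For every $f$ with $\|f\|=1$ and every $n\ge1$,*

$$n^{1-\kappa}\ \le\ \frac{\Gamma(\kappa)\,\Gamma(n\kappa+1-\kappa)}{\Gamma(n\kappa)}\ \le\ M_n(f)\ \le\ K(\kappa)\,n^{1-\kappa}\ <\ 2n^{1-\kappa}. \tag{3.1}$$

*The ratio of the two inner bounds tends, as $n\to\infty$, to a limit not exceeding $(4/\pi)^{1-\kappa}$.*

We shall use the function

$$\gamma(t)=\frac{\Gamma(t+\varepsilon)}{\Gamma(t)\,t^{\varepsilon}},\qquad t>0. \tag{3.2}$$

The function $\psi=\Gamma'/\Gamma$ is concave and $\psi(t+1)-\psi(t)=1/t$. Hence $(\log\gamma)'=\psi(t+\varepsilon)-\psi(t)-\varepsilon/t\ge0$. Thus $\gamma$ is non-decreasing, and by Stirling's formula its limit at infinity is $1$.

The upper bound rests on a statement about sequences.

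**Lemma**: *Let $n,b>0$ be real. Suppose that the numbers $\nu_m\ge0$, $m\in\mathbf Z$, satisfy*

$$\sum_m\nu_m\le n,\qquad\sigma\sum_m\frac{\nu_m}{j+\varepsilon-m}\le b\quad(j=0,1,2,\dots). \tag{3.3}$$

*Then $\nu_0\le K(\kappa)\,b^\kappa n^{1-\kappa}$.*

*Proof*: Dividing $\nu_m$ and $n$ by $b$, we may take $b=1$. For an integer $L\ge0$ put $\beta_L=\Gamma(L+\varepsilon)/(\Gamma(\varepsilon)L!)$ and

$$Q(z)=\beta_L\prod_{j=0}^{L-1}\frac{j+1-z}{j+\varepsilon-z}=\beta_L+\sum_{j=0}^{L-1}\frac{w_j}{j+\varepsilon-z}.$$

One has $Q(0)=1$. The $j$-th factor is negative only on $(j+\varepsilon,j+1)$, so $Q(m)\ge0$ at every integer. The partial fraction coefficients obey

$$w_j=\beta_L\,\kappa\prod_{l\ne j}\frac{l-j+\kappa}{l-j}>0,\qquad\sum_jw_j=\beta_LL\kappa,$$

where the sum is read off from the expansion at $z=\infty$. With $t=n\sigma/\varepsilon$, eq.(3.3) now gives

$$\nu_0\le\sum_mQ(m)\nu_m\le\frac{\beta_L}{\sigma}\,(\varepsilon t+\kappa L). \tag{3.4}$$

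The right side is an affine function of $t$. At $t=L$ it equals $\beta_LL/\sigma$. This vanishes for $L=0$, and otherwise equals $\Gamma(\kappa)\gamma(L)L^\varepsilon\le\Gamma(\kappa)L^\varepsilon$. At $t=L+1$ it equals $\beta_{L+1}(L+1)/\sigma\le\Gamma(\kappa)(L+1)^\varepsilon$. By concavity of $t^\varepsilon$, it is at most $\Gamma(\kappa)t^\varepsilon$ throughout $[L,L+1]$. Choose $L=\lfloor t\rfloor$. ∎

*Proof of Proposition 3*: We use a coordinate adapted to $f$,

$$\tau(x)=\int_{u\cdot y<u\cdot x}|f(y)|^2\,dy .$$

It maps the measure $|f|^2dx$ to Lebesgue measure on $[0,1]$. Moreover $\mathrm{sgn}\,(u\cdot(x-y))=\mathrm{sgn}\,(\tau(x)-\tau(y))$ almost everywhere on the set where $f(x)f(y)\ne0$. For real $z$ put $f_z=f\,e^{-2\pi iz\tau}$. The functions $f_m$, $m\in\mathbf Z$, are orthonormal.

We start with the upper bound. In $L^2(-1,1)$ one has

$$e^{i\pi\kappa\,\mathrm{sgn}\,t}=\sigma\sum_{m\in\mathbf Z}\frac{e^{2\pi i(m+\kappa)t}}{m+\kappa}. \tag{3.5}$$

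On $(0,1)$ this follows from the Fourier series of $e^{i\pi\kappa(1-2t)}$. Passing from $t\in(0,1)$ to $t-1$ multiplies both sides by $e^{-2\pi i\kappa}$.

Insert (3.5), with $t=\tau(x)-\tau(y)$, in (2.4). The kernel $(A_y,A_x)$ is square integrable, so we may integrate term by term. As forms on $\mathcal H^n_R$,

$$0\le X(f_z)=1+\sigma\sum_{m\in\mathbf Z}\frac{Y(f_{z+m+\kappa})}{m+\kappa}. \tag{3.6}$$

Let $\Psi\in\mathcal H^n_R$ be a unit vector and set $\nu_m=\|a(f_m)\Psi\|^2$. Eq.(2.1) is the first condition in (3.3). Eq.(3.6) at $z=j+\varepsilon$ is the second, with $b=1$. The lemma gives $\|a(f)\Psi\|^2\le K(\kappa)n^{1-\kappa}$. This bound increases with $n$, so it holds for $M_n(f)$.

We turn to the lower bound. For $0<|t|<1$ let

$$\chi(t)=|2\sin\pi t|^\kappa\,e^{\frac{i\pi\kappa}2\mathrm{sgn}\,t}=e^{i\pi\kappa t}\,(1-e^{-2\pi it})^\kappa, \tag{3.7}$$

with the principal branch of the power. Writing $t_j=\tau(x_j)$, define

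$$\Psi(x_1,\dots,x_n)=\prod_{j<k}\chi(t_j-t_k)\ \prod_{j}f(x_j)\,e^{-i\pi\kappa(n-1)t_j}. \tag{3.8}$$

This is Sutherland's wave function [10] with anyonic phases. Since $\chi(t)=e^{i\pi\kappa\,\mathrm{sgn}\,t}\chi(-t)$, it belongs to $\mathcal H^n_R$. Its squared norm is Dyson's integral [11],

$$Z_n=\int_{[0,1]^n}\prod_{j<k}|2\sin\pi(t_j-t_k)|^{2\kappa}\,d^nt=\frac{\Gamma(1+n\kappa)}{\Gamma(1+\kappa)^n}.$$

By (3.7), the integral over $x_1$ in $a(f)\Psi$ equals, up to a phase,

$$\int_0^1\prod_{k=2}^n\big(1-e^{2\pi it_k}e^{-2\pi it}\big)^\kappa dt=1 .$$

Here we used the mean value property of $\zeta\mapsto\prod_k(1-e^{2\pi it_k}\zeta)^\kappa$, which is holomorphic in the unit disc and continuous on its closure. Consequently

$$M_n(f)\ge\frac{nZ_{n-1}}{Z_n}=\frac{\Gamma(\kappa)\Gamma(n\kappa+\varepsilon)}{\Gamma(n\kappa)}=\frac{\gamma(n\kappa)}{\gamma(\kappa)}\,n^{\varepsilon}\ge n^\varepsilon . \tag{3.9}$$

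Finally, $\sin\pi\kappa\le4\kappa(1-\kappa)$ gives

$$K(\kappa)\le(4/\pi)^{\varepsilon}\,\Gamma(\kappa)\kappa^{\varepsilon}=(4/\pi)^{\varepsilon}\,\Gamma(1+\kappa)\kappa^{-\kappa}\le(4/\pi)\,e^{1/e}<2 .$$

The statement about the ratio follows, because $nZ_{n-1}/Z_n\sim\Gamma(\kappa)(n\kappa)^\varepsilon$. ∎

Thus every eigenvalue of the one-body density matrix of $n$ anyons is at most $K(\kappa)n^{1-\kappa}$, in any state. The estimate also strengthens the self-adjointness result of [1], which concerns fields linear in $a^\sharp$.

**Corollary**: *A symmetric polynomial $T$ of degree $p\le2/(1-\kappa)$ in the operators $a^\sharp(f)$, $f\in\mathcal H$, is essentially self-adjoint on the finite particle subspace.*

*Proof*: If $\Psi$ has at most $n$ particles, then $T\Psi$ has at most $n+p$, and (3.1) gives $\|T\Psi\|\le c(n+p)\|\Psi\|$. Hence $\|T^k\Psi\|\le c^k(n+p)^kk!\,\|\Psi\|$, and Nelson's analytic vector theorem [12] applies. ∎

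For example, all symmetric quartic polynomials are essentially self-adjoint when $\kappa\ge1/2$.

## 4. Deformations of the Exchange Factor

We now compare different exchange factors, and indicate $R$ as a superscript. The idea of bounding a field by tensoring it with exponentials of a Bose field was used by Rehren [13] for chiral vertex operators. Here it gives a two-sided estimate, uniform in the particle number.

**Proposition 4**: *Let $R$ and $R'$ be exchange factors with $R'=e^{ir}R$ on $\Lambda\times\Lambda$. Suppose that on this set $r$ is real, antisymmetric and of the form*

$$r(x,y)=\int e^{i(p\cdot x+q\cdot y)}\,d\mu(p,q), \tag{4.1}$$

*where $\mu$ is a complex measure of total variation $\|\mu\|<\infty$. Then, for all $n$ and all $g$ vanishing outside $\Lambda$,*

$$e^{-\|\mu\|/2}M_n^R(g)\le M_n^{R'}(g)\le e^{\|\mu\|/2}M_n^R(g). \tag{4.2}$$

*Proof*: Regard $L^2(|\mu|)$ as a real Hilbert space $\mathcal K$. The vectors $\alpha(x)=e^{-ip\cdot x}$ and $\beta(y)=e^{iq\cdot y}\,d\mu/d|\mu|$ have squared norm $\|\mu\|$ and scalar product $r(x,y)$. In the complexification of $\mathcal K$ put $v(x)=(\alpha(x)+i\beta(x))/\sqrt2$. Then $\|v(x)\|^2=\|\mu\|$, and antisymmetry gives $\mathrm{Im}\,(v(x),v(y))=r(x,y)$.

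Let $W(x)$ be the Weyl operator of $v(x)$ in the boson Fock space over this complexification, with vacuum $\Omega_0$ [12]. It is unitary and satisfies

$$W(y)W(x)=e^{ir(x,y)}W(x)W(y),\qquad(\Omega_0,W(x)\Omega_0)=e^{-\|\mu\|/4}. \tag{4.3}$$

For $\Psi\in\mathcal F_R(\Lambda)$ define

$$[J\Psi](x_1,\dots,x_n)=\Psi(x_1,\dots,x_n)\otimes W(x_n)\cdots W(x_1)\Omega_0 .$$

The map $J$ is isometric. By the first relation in (4.3), $J\Psi$ is $R'$-symmetric. If $\Psi$ has $n$ particles and $\Psi'$ has $n-1$, the factors $W(x_n)\cdots W(x_2)$ cancel in the matrix element of $a(g)$, so that

$$\big(J\Psi',(a_{R'}(g)\otimes1)J\Psi\big)=e^{-\|\mu\|/4}\,\big(\Psi',a_R(g)\Psi\big).$$

By Proposition 2, taking suprema gives the first inequality in (4.2). Interchanging $R$ and $R'$ gives the second. ∎

**Proposition 5**: *Let $N=1$ and $R=e^{ir}R_\kappa$, where $0\le\kappa\le1$ and $r\in C^{s+1}(\mathbf R^{2s})$ is real and antisymmetric. For every ball $\Lambda$ there is $c>0$ such that*

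$$c^{-1}n^{1-\kappa}\|f\|^2\le M_n(f)\le c\,n^{1-\kappa}\|f\|^2,\qquad f\in L^2(\Lambda),\ n\ge1. \tag{4.4}$$

*If $\kappa<1$, then $a(f)$ is unbounded for every non-zero $f\in\mathcal H$.*

*Proof*: Multiply $r$ by a smooth compactly supported function equal to $1$ on $\Lambda\times\Lambda$. The product lies in the Sobolev space $H^{s+1}(\mathbf R^{2s})$, so its Fourier transform is integrable. Now combine (4.2) with (1.4). The last statement follows from (2.6). ∎

Every smooth one-component exchange factor has this form. Indeed, it has a smooth phase on $\mathbf R^{2s}$, and $R(x,x)$ is a constant equal to $\pm1$. For compactly supported $f\neq0$, therefore, $M_n(f)$ grows linearly if $R(x,x)=1$ and stays bounded if $R(x,x)=-1$. No negativity of the kernel is needed.

In integrable models the test functions are usually not compactly supported, and their behaviour at infinity matters. Let $s=1$, let $I_j=[j,j+1)$, and put

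$$\|f\|_*=\sum_{j\in\mathbf Z}\|1_{I_j}f\| .$$

**Proposition 6**: *Let $R(x,y)=S(x-y)$ be a smooth one-component exchange factor with $S(0)=-1$. Then $\|a(f)\|\le c\|f\|_*$. If in addition $S-1$ and $S'$ are square integrable, then $\|a(f)\|\ge c'\|f\|_*$ with $c'>0$. In that case $a(f)$ is bounded if and only if $\|f\|_*<\infty$.*

*Proof*: The upper bound follows from (4.4) with $\kappa=1$, translation invariance and the triangle inequality.

Under the additional hypothesis $S(t)\to1$ as $|t|\to\infty$. Choose a smooth real odd function $\rho$, vanishing at infinity, with $S=-e^{i\rho}$ on $[-1,1]$ and $S=e^{i\rho}$ for $|t|\ge2$. Then $\rho\in H^1(\mathbf R)$, so $\rho(x-y)$ has the form (4.1).

Let $R_0(x,y)=-1$ if $x$ and $y$ lie in the same $I_j$, and $R_0(x,y)=1$ otherwise. Let $\Lambda$ be a finite union of intervals $I_j$ whose indices are congruent modulo 3 and on which $f$ is not zero. On $\Lambda\times\Lambda$ one has $R=e^{i\rho(x-y)}R_0$.

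The space $\mathcal F_{R_0}(\Lambda)$ is a tensor product of fermion Fock spaces, one for each interval, and $a(1_{I_j}f)$ acts on its own factor. In the product of the states $(\Omega+1_{I_j}f/\|1_{I_j}f\|)/\sqrt2$, where $\Omega$ is the vacuum, $a(1_\Lambda f)$ has expectation $\frac12\sum_{I_j\subset\Lambda}\|1_{I_j}f\|$. Apply (4.2) and (2.6), and take the supremum over $\Lambda$. ∎

Proposition 6 applies in full to the sinh-Gordon function

$$S(t)=\frac{\sinh t-i\sin b}{\sinh t+i\sin b},\qquad0<b<\pi.$$

The wedge-local fields of [7] are sums $a^*(f_+)+a(f_-)$, where $f_\pm$ are restrictions of Schwartz functions to the mass shell. These decay rapidly in the rapidity. The fields are therefore bounded operators for every smooth scattering function with $S(0)=-1$.

## 5. Multicomponent Fields

For $N>1$ the role of the exchange phase is played by a partial trace. Let $C$ be a unitary on $V\otimes V$ with $C_1C_2C_1=C_2C_1C_2$, where $C_j$ acts on the factors $j$ and $j+1$. Put $D=\mathrm{tr}_1C$.

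Conti and Lechner ([14], Theorem 5.10) proved that $\mathrm{tr}_1C=\mathrm{tr}_2C$ and that $D$ is normal. For $C^2=1$, the spectrum of $D$ was used in [15] to classify the associated representations of the permutation groups. The next proposition belongs to this circle of results; we derive it from the two quoted facts for completeness.

**Proposition 7**: *Let $E$ be an eigenspace of $D$, with eigenvalue $\lambda$. Then $C$ commutes with $P_E\otimes P_E$,*

$$\mathrm{tr}_1[(P_E\otimes1)C]=\lambda P_E,\qquad\mathrm{tr}_1[(P_E\otimes1)C^*]=\bar\lambda P_E, \tag{5.1}$$

*and $\lambda\ne0$.*

*Proof*: On $V^{\otimes4}$, the braid relation and $C_1C_3=C_3C_1$ give

$$\mathrm{tr}\,(C_2^{\pm1}C_1C_2^{\mp1}C_3^*)=\mathrm{tr}\,(C_1^{\mp1}C_2C_1^{\pm1}C_3^*)=\mathrm{tr}\,(C_2C_3^*)=N\,\mathrm{tr}\,(DD^*).$$

The left side is the Hilbert-Schmidt product of $1\otimes D$ and $C^{\pm1}(D\otimes1)C^{\mp1}$. Both matrices have squared norm $N\,\mathrm{tr}\,(DD^*)$, so they are equal. Since $P_E$ is a polynomial in $D$, we get $C^{\pm1}(P_E\otimes1)=(1\otimes P_E)C^{\pm1}$. This implies the first two statements.

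Suppose that $\lambda=0$. Restrict $C$ to $E\otimes E$, where its partial trace vanishes. On $E^{\otimes(m+1)}$ put $U_j=C_1\cdots C_j$ for $0\le j\le m$. For $j>k$ the braid relation gives $U_jU_k^*=C_{k+1}^*\cdots C_2^*\,U_j$, and hence $\mathrm{tr}_1(U_jU_k^*)=0$. The maps

$$\xi\longmapsto d^{-1/2}\sum_\alpha e_\alpha\otimes U_j^*(e_\alpha\otimes\xi)$$

are then $m+1$ isometries from $E^{\otimes m}$ into $E^{\otimes(m+2)}$ with orthogonal ranges. This forces $m+1\le d^2$ for every $m$, which is absurd. ∎

We first treat smooth exchange matrices. In this case $R(x,x)$ is a Hermitian unitary solution of the braid relation.

**Proposition 8**: *Let $R$ be smooth. Then $a(g)$ is bounded for every compactly supported $g\in\mathcal H$ if and only if $\mathrm{tr}_1R(x,x)$ is negative definite for every $x$.*

*Proof*: Write $D(x,y)=\mathrm{tr}_1R(x,y)$, and suppose that $D(x_0,x_0)\le-2\delta<0$. As $\ell\to0$, the function $D(x_0+\ell x,x_0+\ell y)-D(x_0,x_0)$ tends to zero with all derivatives, locally uniformly. Multiply it by a fixed cut-off, take the Fourier transform and undo the scaling. For a sufficiently small ball $B$ around $x_0$ this gives

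$$D(x,y)=D(x_0,x_0)+\int e^{i(p\cdot x-q\cdot y)}G(p,q)\,dp\,dq\quad\text{on }B\times B,\qquad\int\|G\|\le\delta .$$

Let $f\in L^2(B)$ and let $y_n<\infty$ be the norm of $Y(f)$ on $\mathcal H^n_R$. This norm is unchanged when $f$ is multiplied by a plane wave. For unit $\Psi$, eq.(2.4) therefore gives

$$0\le N\|f\|^2-2\delta\,(\Psi,Y(f)\Psi)+\delta y_n .$$

Taking the supremum over $\Psi$, we find $y_n\le N\|f\|^2/\delta$ for all $n$. A compact set is covered by finitely many such balls, so the condition is sufficient.

Conversely, suppose that the partial trace of $C=R(x_0,x_0)$ has an eigenvalue $\lambda\ge0$, with eigenspace $E$. For the *constant* exchange factor $C$ and unit $f$, eqs.(2.4) and (5.1) give $X(f)=d+\lambda Y(f)\ge d$. No non-zero vector is then annihilated by all $a^*(fe_\alpha)$. Starting from the vacuum, we obtain for each $n$ a unit tensor $\xi\in V^{\otimes n}$ with $C_j\xi=\xi$ for all $j$.

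Now return to $R$ and to $E=V$. Let $f$ be the normalized indicator of a small ball around $x_0$, and put $\Phi=f^{\otimes n}\xi$. As the ball shrinks, $\|S_j\Phi-\Phi\|\to0$. Hence $\|P_R\Phi-\Phi\|\to0$, and $(P_R\Phi,Y(f)P_R\Phi)\to n$.

If $a(g)$ were bounded for all $g$ supported in a fixed ball around $x_0$, the uniform boundedness principle would give $\|a(g)\|\le c\|g\|$ there. This would imply $n\le Nc^2$ for every $n$. ∎

For instance, the trigonometric exchange matrix (6.8) of [1], with $q^2\ne1$, equals the identity on the diagonal. Some of its compactly smeared fields are therefore unbounded. After an overall change of sign of the matrix, all of them are bounded.

Finally we consider non-Abelian anyons [4,6]. For any unitary solution $C$ of the braid relation, they are defined by

$$R(x,y)=\begin{cases}C&\text{if }u\cdot(x-y)>0,\\ C^*&\text{if }u\cdot(x-y)<0.\end{cases} \tag{5.2}$$

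**Proposition 9**: *Write the eigenvalues of $D=\mathrm{tr}_1C$ as $\lambda=|\lambda|e^{\pm i\pi\kappa_\lambda}$ with $0\le\kappa_\lambda\le1$, and let $\kappa_*=\min_\lambda\kappa_\lambda$. Then*

$$M_n(g)\le c_0\,n^{1-\kappa_*}\|g\|^2,\qquad g\in\mathcal H, \tag{5.3}$$

*with $c_0$ depending only on $C$. The operators $a(g)$ are all bounded if and only if $\kappa_*=1$, that is, if and only if $D$ is negative definite.*

*Proof*: Fix an eigenvalue $\lambda$ with eigenspace $E$, and write $\kappa=\kappa_\lambda$. Replacing $(u,C)$ by $(-u,C^*)$ leaves $R$ unchanged, so we may assume $\lambda=|\lambda|e^{i\pi\kappa}$. By (5.1), $D_E(x,y)=|\lambda|R_\kappa(x,y)P_E$. For unit $f$ and $0<\kappa<1$, the derivation of (3.6) gives

$$0\le X(f_z)=d+|\lambda|\,\sigma\sum_m\frac{Y(f_{z+m+\kappa})}{m+\kappa}. \tag{5.4}$$

For $\kappa=0$ and $\kappa=1$ this is replaced by $X(f)=d+\lambda Y(f)$. The lemma of section 3, with $\nu_m=(\Psi,Y(f_m)\Psi)$ and $b=d/|\lambda|$, yields

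$$Y(f)\le2\,(d/|\lambda|)^{\kappa}\,n^{1-\kappa}\quad\text{on }\mathcal H^n_R .$$

For $\kappa=0$ the same bound follows from (2.1), and for $\kappa=1$ from $X(f)\ge0$. Expanding $g$ in an orthonormal eigenbasis of $D$ proves (5.3).

It remains to show that the fields cannot all be bounded if $\kappa<1$. By Proposition 7 we may restrict to wave functions with values in $E^{\otimes n}$, and so assume $V=E$. Suppose that all $a(g)$ are bounded. By uniform boundedness,

$$c=\sup_{\|f\|=1}\|X(f)\|<\infty,$$

and evaluation on the vacuum shows $c\ge d$. We construct a state in which this supremum is exceeded.

*Step 1: a product state.* Fix $0<\delta<1/2$ and an integer $L\ge2$. Choose a compactly supported unit function $h$ with $\|X(h)\|>c-\delta$. Take consecutive slabs $\Lambda_1,\Lambda_2,\dots$ perpendicular to $u$, ordered along $u$, with $\Lambda_j$ supporting a translate $h_j$ of $h$.

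Apply Proposition 2 to the first $p$ slabs and the two remaining half-spaces. By part (b) and (5.4), $X(h_j)$ acts on the factor $\mathcal F_R(\Lambda_j)$ alone, in any ordering of the factors. Listing $\Lambda_k$ first and using part (a), we see that $X(h_j)$ commutes with $a^\sharp(h_ke_\alpha)$ for $k\ne j$.

Choose unit vectors $\varphi_j\in\mathcal F_R(\Lambda_j)$ of definite particle number in the spectral subspace $X(h_j)\ge c-\delta$. Put $\Phi=\varphi_1\otimes\dots\otimes\varphi_p$, leaving the half-spaces empty. For a basis vector $e$ define

$$\Psi_j=a^*(h_je)\Phi,\qquad\eta_j=\sum_\alpha e_\alpha\otimes a(h_je_\alpha)\Psi_j .$$

By Proposition 2(a), applied to $\Lambda_1\cup\dots\cup\Lambda_j$, these operations affect only the first $j$ factors. All these vectors can therefore be placed in the inductive limit $p\to\infty$ obtained by appending the factors $\varphi_{p+1},\varphi_{p+2},\dots$.

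*Step 2: selection of slabs.* We have $\sum_\alpha\|a^*(h_je_\alpha)\Phi\|^2\ge c-\delta\ge d/2$. We can thus fix $e$ so that, for infinitely many $j$,

$$(e\otimes\Phi,\eta_j)=\|\Psi_j\|^2\ge\tfrac12 .$$

The $\eta_j$ are bounded, so along a subsequence of these $j$ they converge weakly to a vector $\eta$ with $\|\eta\|\ge1/2$. Along this subsequence $\lim_j\lim_k(\eta_k,\eta_j)=\|\eta\|^2$. Choosing indices successively, we find $L$ slabs, relabelled $1,\dots,L$ in increasing order, for which

$$\big|(\eta_k,\eta_j)-\|\eta\|^2\big|<\delta,\qquad j\ne k. \tag{5.5}$$

Fix a finite $p$ large enough to include them.

*Step 3: the trial state.* Set

$$F=L^{-1/2}\sum_{j=1}^Lh_j,\qquad\Psi=\sum_{j=1}^Le^{-2\pi i\kappa j/L}\,\Psi_j .$$

The $\Psi_j$ have different distributions of particles among the slabs. They are therefore orthogonal, and $0<\|\Psi\|^2\le cL$. For the same reason, when $j\neq k$ only $\Psi_j$ and $\Psi_k$ contribute to $(A(h_k),A(h_j))$. Eq.(2.4) becomes

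$$L\,(\Psi,X(F)\Psi)=\sum_j(\Psi,X(h_j)\Psi)+|\lambda|\sum_{j\ne k}e^{i\pi\kappa\,\mathrm{sgn}(j-k)-2\pi i\kappa(j-k)/L}\,(\eta_k,\eta_j). \tag{5.6}$$

The operator $X(h_j)\ge0$ preserves the particle distribution. By step 1, every $\Psi_k$ with $k\ne j$ lies in its spectral subspace above $c-\delta$. The first sum in (5.6) is thus at least $(L-1)(c-\delta)\|\Psi\|^2$.

The coefficients of $(\eta_k,\eta_j)$ in the second term, summed and divided by $L^2$, converge as $L\to\infty$ to

$$\omega=|\lambda|\int_0^1\!\!\int_0^1e^{i\pi\kappa\,\mathrm{sgn}(t-t')-2\pi i\kappa(t-t')}\,dt\,dt'=|\lambda|\,\frac{\sin\pi\kappa}{\pi\kappa}>0,$$

with $\omega=|\lambda|$ if $\kappa=0$. By (5.5) and $\|\eta\|^2\ge1/4$, the second term is at least $\omega L^2/8$ for all large $L$ and small $\delta$. Dividing (5.6) by $L\|\Psi\|^2$ gives

$$c\ \ge\ \Big(1-\frac1L\Big)(c-\delta)+\frac{\omega}{8c}.$$

This is false for large $L$ and small $\delta$. ∎

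## 6. Conclusions

We have replaced the two extreme estimates of [1] by the true order of growth of the fields, for anyons and, on compact sets, for all their smooth deformations. The maximal occupation number is of order $n^{1-\kappa}$, where $e^{\pm i\pi\kappa}$ are the one-sided values of the exchange factor at coinciding points. For smooth exchange matrices and for non-Abelian anyons, the compactly smeared fields are all bounded precisely when the partial trace of the exchange matrix at coinciding points is negative definite.

Three questions are left open. The bounds (3.1) fix the asymptotic size of $M_n$ within a factor $(4/\pi)^{1-\kappa}$, but we have not determined the exact constant. For non-Abelian anyons we do not claim that the exponent in (5.3) is always attained. Finally, exchange factors which are merely measurable are not classified here, although Proposition 4 applies to them.
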